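\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Zcal}{\mathcal{Z}}
\newcommand{\hF}{h_{\mathcal{F}}}
\newcommand{\dd}{\mathrm{d}}

\title{Bounding integral points on $A_2(2)$ with cross-ratios}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of the two bounds of Box and Le Fourn for the stable Faltings height of $S$-integral points on the Siegel modular variety $A_2(2)$. Runge's method and Baker's method are each applied to one cross-ratio of Weierstrass points at a time, and no theta function is needed. Both bounds become smaller, and the second holds without its exceptional set.
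\end{abstract}

\section{Introduction}

The methods of Runge and Baker give effective bounds for integral points on many curves. Their extensions to higher dimension, due to Levin \cite{Lev08,Lev14}, require a detailed knowledge of how the divisors at infinity meet. Box and Le Fourn \cite{BLF20} worked this out for the threefold $A_2(2)$, which parametrises principally polarised abelian surfaces with level 2 structure, and obtained two explicit height bounds. In this article we prove both bounds by working only on the projective line.

Let $A$ be a principally polarised abelian surface over a number field $K$, all of whose 2-torsion points are $K$-rational. Call a finite place of $K$ \emph{good} if the semistable reduction of $A$ there is geometrically the jacobian of a smooth curve of genus 2, as a polarised variety. Let $S$ consist of the archimedean places and the finite places which are not good. Thus $A$ defines an $S$-integral point on the complement in $A_2(2)$ of the products of elliptic curves. We write $\hF$ for the stable Faltings height.

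\begin{theorem}\label{runge}
If $|S|<3$, then $\hF(A)\le 27$.
\end{theorem}

The bound in \cite{BLF20} is $985$. For larger $S$, Baker's method gives an estimate depending on the regulator $R_S$ of $\Ocal_{K,S}^*$ and on the largest norm $P_S$ of a prime in $S$ (with $P_S=1$ if there is no such prime). Put $\log^*t=\max(1,\log t)$.

\begin{theorem}\label{baker}
If $|S|<10$, then
\[
\hF(A)\le 10^{65}\,R_SP_S\log^*(R_SP_S).
\]
\end{theorem}

This implies the bound $10^{66}h_KR_SP_S\log^*(h_KR_SP_S)$ of \cite{BLF20}, where $h_K$ is the class number. Moreover, surfaces which are $(2,2)$-isogenous to a product of elliptic curves need not be excluded.

\begin{remark}
Passing from a hyperelliptic curve to unit equations through its branch points is an idea of Par\v{s}in \cite{Par72} and Oort \cite{Oor74}, used for effective results in \cite{dJR11,vK14}. Box and Le Fourn themselves suggest this route in two remarks. They leave it aside, in part because they expect the preparatory work, notably above 2, to lead back to theta constants. Visser \cite{Vis22} followed it at the odd primes to reprove their corollary on curves over $\Q$ with one bad prime. We do not revisit that corollary, nor the bound on the theta height from which it was first deduced.
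\end{remark}

One cannot just add the places above 2 to $S$: this would destroy Runge's condition, and could triple the number of logarithms in Baker's method. Our proof rests instead on three observations. The jacobian criterion at a Weierstrass point bounds the cross-ratios at every good place, including those above 2. The Faltings height can be bounded in terms of cross-ratios directly from its definition. Finally, Minkowski's theorem can be applied to the group generated by the units \emph{and} a cross-ratio, so that all the places above 2 together cost one logarithm and no class number. These replace the theta embedding, the Igusa invariants, the action of $\operatorname{Sp}_4(\mathbb{F}_2)$, the graph of intersection, the exclusion sets and the height comparison of \cite{Paz12}, all of which are used in \cite{BLF20}. We use neither computer algebra nor any theorem on unit equations.

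The first two observations are proved in Section \ref{secsetup}. Theorem \ref{runge} follows at once in Section \ref{secrunge}. Section \ref{secbaker} contains the third observation and the proof of Theorem \ref{baker}.

\section{Setup in terms of cross-ratios}\label{secsetup}

From now on $S$ is finite and $d=[K:\Q]$. For a place $v$ of a number field, $|\cdot|_v$ extends one of the usual absolute values of $\Q$, $n_v$ is the local degree, and $N_v$ is the norm of $v$ if $v$ is finite. The Weil height of $z\in K^*$ is
\[
h(z)=\frac1d\sum_v n_v\log\max(1,|z|_v)=\frac1{2d}\sum_v n_v\bigl|\log|z|_v\bigr|.
\]
It satisfies $h(1/z)=h(z)$ and $h(1-z)\le h(z)+\log2$.

\subsection{The curve and its Weierstrass points}

We begin with classical facts. As $A$ has a good place, it is not geometrically a polarised product of elliptic curves, so it is geometrically a jacobian \cite{OU73}. By Torelli's theorem, isomorphisms between genus 2 curves correspond bijectively to isomorphisms between their polarised jacobians. Hence the curve descends, and $A=\operatorname{Jac}(C)$ for a genus 2 curve $C$ over $K$ \cite[Appendix]{Lau01}.

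The semistable reduction of $A$ is the jacobian of the stable reduction of $C$ \cite{DM69}. The jacobian of a singular stable curve of genus 2 is either not proper or a polarised product. Therefore $C$ has potentially good reduction outside $S$.

Let $W_1,\dots,W_6$ be the Weierstrass points of $C$. The map $\{W_i,W_j\}\mapsto[W_i-W_j]$ is a bijection from pairs onto $A[2]\setminus\{0\}$. So the Galois group of $K$ preserves every pair, hence fixes every $W_i$. The branch points of the canonical map $C\to\P^1_K$ can thus be taken to be $\infty,0,1,\lambda_1,\lambda_2,\lambda_3$ with $\lambda_i\in K$, and over $\overline K$ the curve has the equation
\begin{equation}\label{rosenhain}
y^2=x(x-1)(x-\lambda_1)(x-\lambda_2)(x-\lambda_3).
\end{equation}

Let $\Zcal\subset K\setminus\{0,1\}$ be the set of cross-ratios of four distinct branch points, taken in any order. It does not depend on the coordinate on $\P^1$, it contains the $\lambda_i$, and it is stable under $z\mapsto1/z$ and $z\mapsto1-z$. The quantity we shall bound is
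\[
H=\max_{z\in\Zcal}h(z).
\]

\subsection{Cross-ratios and good reduction}

\begin{proposition}\label{propunits}
For $z\in\Zcal$ and $v\notin S$, we have $|16|_v\le|z|_v\le|16|_v^{-1}$. Consequently,
\begin{equation}\label{outside}
\sum_{v\notin S}n_v\bigl|\log|z|_v\bigr|\le d\log16.
\end{equation}
\end{proposition}

\begin{proof}
Over the ring of integers $\Ocal$ of a finite extension of $K_v$, the curve $C$ has a smooth projective model. Such a model is given by a Weierstrass equation \cite{Liu96}
\[
G(x,y)=y^2+Q(x)y-P(x)=0,\qquad P,Q\in\Ocal[x],
\]
with $\deg Q\le3$ and $\deg P\le6$. Enlarging $\Ocal$ and changing $x$ by an element of $\operatorname{GL}_2(\Ocal)$, we may assume that the six branch points $a_i$ lie in $\Ocal$. Then
\[
F:=Q^2+4P=c\prod_{i=1}^6(x-a_i),\qquad c\in\Ocal.
\]
Fix $i$ and put $b=-Q(a_i)/2$. As $b^2=-P(a_i)$, we have $b\in\Ocal$, and $(a_i,b)$ is an $\Ocal$-point of the model. At this point,
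\[
\frac{\partial G}{\partial y}=0,\qquad
\frac{\partial G}{\partial x}=Q'(a_i)b-P'(a_i)=-\frac{F'(a_i)}4.
\]
By smoothness the second derivative listed is a unit, that is,
\[
|c|_v\prod_{j\ne i}|a_i-a_j|_v=|4|_v.
\]
No factor on the left exceeds 1, so $|4|_v\le|a_i-a_j|_v\le1$ for all $i\ne j$. A cross-ratio is a product of two such differences divided by two others, whence the first claim. Summing over $v$ gives \eqref{outside}.
\end{proof}

\begin{remark}
For good ordinary reduction above 2, Dokchitser and Morgan \cite[Theorem 1.2]{DM22} show that the branch points form three pairs of diameter exactly $|4|_v$, at mutual distance 1. So the constant 16 in the local estimate is optimal.
\end{remark}

\subsection{Cross-ratios and the Faltings height}

Let $L$ be a number field over which $A$ is semistable, and $\eta\ne0$ an invariant 2-form on $A_L$. By definition,
\[
\hF(A)=-\frac1{[L:\Q]}\sum_w n_w\log\|\eta\|_w,
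\]
where $w$ runs over the places of $L$. For finite $w$, the norm $\|\cdot\|_w$ takes the value 1 on a generator of the invariant 2-forms of the N\'eron model. For archimedean $w$,
\[
\|\eta\|_w^2=\frac1{(2\pi)^2}\int_{A_w(\C)}|\eta\wedge\overline\eta|.
\]
The other usual normalisations change $\hF(A)$ by less than 2, which does not affect the comparison with \cite{BLF20}. We use the standard choice of $\eta$ in genus 2, as in \cite{BMM90}.

\begin{proposition}\label{propfaltings}
We have $\hF(A)\le2h(1:\lambda_1:\lambda_2:\lambda_3)+2\le6H+2$.
\end{proposition}

\begin{proof}
Enlarge $L$ so that it contains the $\sqrt{\lambda_i}$ and $C_L$ is given by \eqref{rosenhain}. The embedding $\iota\colon C\to A$, $p\mapsto[p-\infty]$, identifies invariant 1-forms on $A$ with regular differentials on $C$. Take
\[
\eta=\frac{\dd x}{2y}\wedge\frac{x\,\dd x}{2y}.
\]
Fix a place $w$, and choose $u\in L$ with $|u|_w^2=\max(1,|\lambda_1|_w,|\lambda_2|_w,|\lambda_3|_w)$. The substitution $x=u^2X$, $y=u^5Y$ turns \eqref{rosenhain} into $Y^2=g(X)$, where $g$ is a monic quintic whose roots have absolute value at most 1. Put $\omega=\dd X/2Y$ and $\eta'=\omega\wedge X\omega=u^4\eta$. Then
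\[
-\log\|\eta\|_w=2\log\max(1,|\lambda_1|_w,|\lambda_2|_w,|\lambda_3|_w)-\log\|\eta'\|_w.
\]
As $\frac12\log48<2$, it suffices to show that $\|\eta'\|_w\ge1$ for finite $w$ and that $\|\eta'\|_w^2\ge1/48$ for archimedean $w$.

$\bullet$ Let $w$ be finite, and $\Ocal$ the ring of integers of $L_w$. Let $U$ be the open subscheme of $\operatorname{Spec}\Ocal[X,Y]/(Y^2-g)$ where $2Y$ or $g'(X)$ is invertible. It is smooth over $\Ocal$, and $\omega=\dd X/2Y=\dd Y/g'(X)$ generates $\Omega^1_{U/\Ocal}$. Since 2 or 5 is a unit, $U$ omits only finitely many points of the special fibre, so $X$ takes infinitely many values on the geometric special fibre of $U$.

By the N\'eron mapping property, $\iota$ extends to a morphism from $U$ to the N\'eron model. An invariant 1-form on that model therefore pulls back to $(a+bX)\omega$, where $a,b\in L_w$ and $a+bX$ is regular on $U$. This forces $a,b\in\Ocal$: otherwise, dividing by the larger coefficient and reducing, we would get a non-zero polynomial in $X$ vanishing on the special fibre of $U$. Hence a generator of the invariant 2-forms lies in $\Ocal\eta'$, and $\|\eta'\|_w\ge1$.

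$\bullet$ Let $w$ be archimedean. The map $C^2\to A$, $(p_1,p_2)\mapsto\iota(p_1)+\iota(p_2)$, has degree 2 and pulls $\eta'$ back to $(X_2-X_1)\,\omega_1\wedge\omega_2$. The double cover $X$ pushes $|\omega\wedge\overline\omega|$ forward to $\dd\mu/|g|$, where $\mu$ is Lebesgue measure on $\C$. As $|g(X)|\le(1+|X|)^5$, we get
\begin{align*}
\|\eta'\|_w^2&\ge\frac1{2(2\pi)^2}\iint_{\C^2}\frac{|X_1-X_2|^2\,\dd\mu(X_1)\,\dd\mu(X_2)}{(1+|X_1|)^5(1+|X_2|)^5}\\
&=\int_0^\infty\frac{r\,\dd r}{(1+r)^5}\int_0^\infty\frac{r^3\,\dd r}{(1+r)^5}=\frac1{12}\cdot\frac14.
\end{align*}
Here we expanded $|X_1-X_2|^2$; the cross term is odd in $X_1$ and integrates to zero.
\end{proof}

\section{Runge's method}\label{secrunge}

We can now use the classical Runge argument on $\P^1\setminus\{0,1,\infty\}$ (compare \cite[Section 4]{LF20}).

\begin{proof}[Proof of Theorem \ref{runge}]
Let $z\in\Zcal$, and consider the three cross-ratios
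\[
z,\qquad\frac1z,\qquad\frac1{1-z}.
\]
At a finite place, at most one of them has absolute value greater than 1. At an archimedean place, at most one has absolute value greater than 2. As $|S|\le2$, one of the three exceeds these bounds at no place of $S$. By \eqref{outside}, its height is at most $\log2+\log16$, so $h(z)\le\log64$. Thus $H\le\log64$, and Proposition \ref{propfaltings} gives $\hF(A)\le6\log64+2<27$.
\end{proof}

\section{Baker's method}\label{secbaker}

In this section we write $\|\gamma\|=d\,h(\gamma)$ for $\gamma\in K^*$.

\subsection{Adjoining one element to the units}

The next lemma adapts the usual construction of small units by successive minima (see \cite[Lemma 1]{BG96}) to a slightly larger group.

\begin{lemma}\label{lattice}
Let $T$ be a finite set of places of $K$ containing the archimedean ones. Suppose that $z\in K^*$ is not a root of unity and that $\sum_{w\notin T}n_w\bigl|\log|z|_w\bigr|\le m$, where $m\ge1$. Then there is a relation
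\[
z^q=\zeta\gamma_1^{b_1}\cdots\gamma_n^{b_n},\qquad1\le n\le|T|,
\]
with integer exponents, in which $\zeta\in K$ is a root of unity, the $\gamma_i$ are elements of infinite order of the group $\Gamma$ generated by $z$ and $\Ocal_{K,T}^*$, and
\[
\prod_{i=1}^n\|\gamma_i\|\le n!\,mR_T,\qquad1\le q\le n!,\qquad|b_i|\le n!\,\frac{\|z\|}{\|\gamma_i\|}.
\]
\end{lemma}

\begin{proof}
Put $\ell_w=n_w\log|\cdot|_w$ and fix $w_0\in T$. As coordinates on $\Gamma$, take the $\ell_w$ for $w\in T\setminus\{w_0\}$. If $z$ is not a $T$-unit, so that $\Gamma=z^\Z\times\Ocal_{K,T}^*$, add the coordinate $z^k\varepsilon\mapsto mk$. By the unit theorem, these coordinates identify $\Gamma$ modulo torsion with a lattice in $\R^n$, where $1\le n\le|T|$. Its covolume $\Delta$ is $R_T$ or $mR_T$.

All the $\ell_w$ extend to linear forms on $\R^n$, with sum zero and no common zero except the origin. So $\|u\|=\frac12\sum_w|\ell_w(u)|$ is a norm on $\R^n$, which agrees with our notation on $\Gamma$. By the hypothesis on $m$,
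\[
\|u\|\le\sum_{w\ne w_0}|\ell_w(u)|\le|u_1|+\dots+|u_n|.
\]
The unit ball therefore has volume $V\ge2^n/n!$. Minkowski's second theorem provides independent lattice points $\gamma_1,\dots,\gamma_n$ with
\[
V\prod_i\|\gamma_i\|\le2^n\Delta,
\]
and the first inequality follows.

For any non-zero lattice points $\delta_1,\dots,\delta_n$, the unit ball contains the convex hull of the $\pm\delta_i/\|\delta_i\|$. Comparing volumes gives
\[
\frac{|\det(\delta_1,\dots,\delta_n)|}{\Delta}\le\frac{n!\,V}{2^n\Delta}\prod_i\|\delta_i\|\le n!\prod_i\frac{\|\delta_i\|}{\|\gamma_i\|},
\]
and the left-hand side is an integer. Let $q$ be this integer for $(\gamma_1,\dots,\gamma_n)$. By Cramer's rule, $z^q=\prod\gamma_i^{b_i}$ modulo torsion, where $|b_i|$ is the integer obtained on replacing $\gamma_i$ by $z$. This proves the other two inequalities.
\end{proof}

\subsection{Linear forms in logarithms}

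We quote the theorems of Matveev \cite{Mat00} and Yu \cite{Yu07}. For these formulations, see \cite[Theorem 3.1]{BE17} and \cite[Section 5]{GS22}; in $(b)$ we have bounded the ramification index by $d$.

\begin{theorem}\label{linforms}
Let $n\ge2$, $\gamma_1,\dots,\gamma_n\in K^*$ and $b_1,\dots,b_n\in\Z$, and suppose that $\Lambda=\gamma_1^{b_1}\cdots\gamma_n^{b_n}-1\ne0$. Let $B\ge\max(3,|b_1|,\dots,|b_n|)$.
\begin{itemize}
\item[$(a)$] Let $v$ be archimedean and $t_i\ge\max(\|\gamma_i\|,|\log\gamma_i|,0.16)$, using principal logarithms in an embedding defining $v$. Then
\[
-\log|\Lambda|_v\le4\cdot30^{n+4}(n+1)^{5.5}d^2\log(ed)\,t_1\cdots t_n\log(enB).
\]
\item[$(b)$] Let $v$ be finite, $|\gamma_i|_v=1$ and $t_i\ge\max(\|\gamma_i\|,1/(16e^2d))$. Then
\[
-n_v\log|\Lambda|_v\le(16ed)^{2n+2}n^{5/2}\log(2nd)\log(2d)\frac{N_v}{\log N_v}\,t_1\cdots t_n\log B.
\]
\end{itemize}
\end{theorem}

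Assume from now on that $|S|\le9$, so that $d\le18$. We need two more standard estimates. Voutier \cite{Vou96} proved that an algebraic number of degree $D\ge2$ which is not a root of unity has height at least $2/(D\log^3(3D))$. Rational numbers other than $0,\pm1$ have height at least $\log2$. As $\log54<4$, it follows that
\begin{equation}\label{voutier}
\|\gamma\|\ge1/32\quad\text{for every $\gamma\in K^*$ of infinite order.}
\end{equation}
Next, $R_S=i_SR_K\prod_v\log N_v$, where $v$ runs over the finite places of $S$ and $i_S$ is the order of the subgroup they generate in the class group (see \cite[Section 1.8]{EG15}). The regulator $R_K$ exceeds $0.2$ by \cite{Fri89}. Hence
\begin{equation}\label{regulator}
R_S\ge0.2(\log2)^8>10^{-2},\qquad R_{S\setminus\{v\}}\le\frac{R_S}{\log2}\quad\text{for finite }v\in S.
\end{equation}

\subsection{Proof of Theorem \ref{baker}}

By Proposition \ref{propfaltings} and \eqref{regulator}, we may assume that $H\ge10^{20}$. Choose $z\in\Zcal$ with $h(1/(1-z))=H$. Then $0<h(z)\le H$, so $z$ is not a root of unity. By \eqref{outside}, the places outside $S$ contribute less than 3 to the height of $1/(1-z)$. Hence some $v\in S$ satisfies
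\begin{equation}\label{close}
-\frac{n_v}d\log|z-1|_v\ge\frac{H-3}9.
\end{equation}
In particular $|z-1|_v<1$.

If $v$ is archimedean, put $T=S$. If $v$ is finite, then $|z|_v=1$, and we put $T=S\setminus\{v\}$. In both cases \eqref{outside} shows that Lemma \ref{lattice} applies with $m=3d$. Raise its relation to the order of $\zeta$, which is at most 60 because $d\le18$. Renaming the exponents and using \eqref{voutier}, we obtain
\[
z^q=\gamma_1^{b_1}\cdots\gamma_n^{b_n},\qquad\prod_i\|\gamma_i\|\le3d\,n!\,R_T,
\]
where $n\le|T|$, $1\le q\le60\cdot9!$ and $|b_i|\le B:=60\cdot9!\cdot32\cdot18\,H$. (If $n=1$, append the factor $(-1)^2$ and read 1 for $\|\gamma_2\|$ below.) Note that $\log(enB)\le2\log H$.

The number $\Lambda=z^q-1$ is non-zero, and $|\Lambda|_v\le2^q|z-1|_v$ because $|z|_v\le2$. So \eqref{close} gives
\[
-\frac{n_v}d\log|\Lambda|_v\ge\frac{H-3}9-q\ge\frac H{10}.
\]

$\bullet$ Suppose $v$ is archimedean. By \eqref{voutier}, $|\log\gamma_i|\le\|\gamma_i\|+\pi\le102\|\gamma_i\|$, so we can take $t_i=102\|\gamma_i\|$ in Theorem \ref{linforms}$(a)$. With $n\le9$ and $d\le18$, we find
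\begin{align*}
\frac H{10}&\le4\cdot30^{13}\cdot10^{5.5}\cdot18^2\log(18e)\cdot102^9\cdot54\cdot9!\,R_S\cdot2\log H\\
&\le10^{55}R_S\log H.
\end{align*}

$\bullet$ Suppose $v$ is finite. Now $|T|\le8$, so $n\le8$ and $d\le16$. The $\gamma_i$ are units at $v$, and by \eqref{voutier} we can take $t_i=\|\gamma_i\|$ in Theorem \ref{linforms}$(b)$. With \eqref{regulator} and $2\le N_v\le P_S$, we find
\begin{align*}
\frac H{10}&\le(256e)^{18}\cdot8^{5/2}\log(256)\log(32)\cdot\frac{P_S}{\log2}\cdot\frac{3\cdot8!\,R_S}{\log2}\cdot2\log H\\
&\le3\cdot10^{60}R_SP_S\log H.
\end{align*}

In both cases $H\le a\log H$, where $a=3\cdot10^{61}R_SP_S$. Since $\log H\le\sqrt H$, this gives first $H\le a^2$ and then $H\le2a\log a$. As $\log a\le143\log^*(R_SP_S)$, Proposition \ref{propfaltings} yields
\[
\hF(A)\le7H\le14\cdot143\,a\log^*(R_SP_S)\le10^{65}R_SP_S\log^*(R_SP_S).
\]
This proves Theorem \ref{baker}. \qed

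\end{document}
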